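\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\sH}{\mathscr H}
\newcommand{\far}{\mathrm{far}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\pr}{\mathrm{pr}}

\title{Finite generation of the integral Chow ring of the stack of pointed hyperelliptic curves}
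\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g\geq 3$. We prove that the integral Chow ring of the stack $\sH_{g,n}$ of $n$-pointed smooth hyperelliptic curves is finitely generated over every field of characteristic zero if and only if $n\leq 2g+7$. For $1\le n\le 2g+7$ it is generated by divisors. For $n=2g+8$ it has infinite $2$-torsion over a suitable field.
\end{abstract}

\tableofcontents

\section*{Introduction}

Integral Chow rings of moduli stacks of curves, in the sense of Edidin and Graham \cite{EG}, are known in few cases. Among them are $\mathscr M_2$ \cite{Vis}, the stacks $\sH_g$ of smooth hyperelliptic curves \cite{EF,FV,DL} and, recently, $\mathscr M_3$ \cite{Bis}. For the hyperelliptic stacks the answer is a finitely generated ring, and it is the same over all fields of characteristic zero.

Pernice \cite{Per} began the study of the pointed stacks $\sH_{g,n}$ with the case $n=1$. Landi \cite{Lan} corrected the relation in degree two and treated more markings. Canning and Larson \cite{CL} worked with rational coefficients. Their results include the following.

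\begin{theorem}[Pernice, Landi, Canning--Larson]\label{known}
Let $g\geq 2$ and let $k$ be a field of characteristic zero.
\begin{enumerate}
\item For $1\leq n\leq 2g+3$ the integral Chow ring $\CH(\sH_{g,n})$ is generated by finitely many divisor classes.
\item Suppose $k$ is algebraically closed. Then $\CH(\sH_{g,n})_\Q$ is generated by divisors for $n\leq 2g+6$, and the moduli space is rational for $n\leq 3g+5$.
\end{enumerate}
\end{theorem}

In this paper we determine how far the integral statement extends.

\begin{theorem}\label{main}(See Theorems \ref{generation} and \ref{infinite})
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item If $g\geq 2$ and $1\leq n\leq 2g+7$, then $\CH(\sH_{g,n})$ is generated by finitely many divisor classes.
\item If $g\geq 3$, there is an extension $K/k$ such that $\CH^{3g+8}((\sH_{g,n})_K)/2$ is infinite for every $n\geq 2g+8$.
\item For the same $K$, the group $\CH^{3g+8}((\sH_{g,2g+8})_K)$ is torsion and has infinitely many elements of order $2$.
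\end{enumerate}
\end{theorem}

\begin{corollary}
For $g\geq 3$, the ring $\CH(\sH_{g,n})$ is finitely generated over every field of characteristic zero if and only if $n\leq 2g+7$.
\end{corollary}

Finite generation thus fails while the moduli space is still rational, and the classes responsible vanish with rational coefficients. They come from one explicit cycle $\theta$, defined over the function field of a variety $S$ of dimension $2g+9$. In particular the exterior product $\CH(\sH_{g,n})\otimes\CH(S)\to\CH(\sH_{g,n}\times S)$ is not surjective for $g\ge3$ and $n\geq 2g+8$, even over $\mathbb C$ (Remark \ref{kunneth}).

The field $K$ is not algebraically closed, and we do not decide whether $\CH(\sH_{g,2g+8})$ is finitely generated over $\mathbb C$. We do not compute the relations in part (1). The proof of part (2) needs an invariant of binary quartics of degree $g-1$, so it does not apply in genus $2$.

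The proof goes as follows. In Section \ref{des} we describe an open part of $\sH_{g,n}$ inside a family of intersections of $n-2g-3$ quadrics. In Section \ref{gen} we prove part (1) by projecting from a linear space contained in these quadrics. In Section \ref{red} we show that cycles on $\sH_{g,2g+8}$ can be restricted, modulo $4$, to the locus of singular curves of geometric genus one, although that locus lies outside $\sH_{g,2g+8}$. In Section \ref{cyc} we construct $\theta$. Its restriction is a correspondence from $S$ to a moduli space of pointed curves of genus one, and we compute its action on a holomorphic form. In Section \ref{int} we prove that this form is $2$-adically integral, by bounding its volume over all finite extensions of $\Q_2$. In Section \ref{fin} we deduce that the correspondence is not divisible by $4$, and we conclude.

Several ideas come from earlier work. The induction on conjugate pairs of points is that of \cite{CL,Lan}, and the multiplication maps covering the discriminant are those of \cite{Vis,EF,Per}. The link between diagonal quadrics and hyperelliptic curves is due to Terasoma \cite{Ter}. Detecting cycles by holomorphic forms goes back to Mumford \cite{Mum}, and the use of forms in residue characteristic $2$ to Koll\'ar \cite{Kol} and Totaro \cite{Tot}. For norms of forms and $p$-adic volumes see \cite{Tem,JN}. Our use of the Hilbert scheme is modelled on Yasuda's proof of Bhargava's mass formula \cite{Yas}.

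\section{Description of $\sH_{g,n}^{\far}$ by quadrics}\label{des}

All fields have characteristic zero, except residue fields in Section \ref{int}. Chow groups have integer coefficients unless we say otherwise.

Let $n\geq 3$. We identify $M=\mathscr M_{0,n}$ with the space of tuples of distinct points $x_1=\infty$, $x_2=0$, $x_3=1$, $x_4,\dots,x_n$ of $\PP^1$. Let $\A(e)$ be the space of binary forms of degree $e$. We view them as polynomials in $X$ of degree at most $e$, so that $f(x_1)$ is the coefficient of $X^e$. Consider the linear forms $\ell_1=1$ and $\ell_i=X-x_i$ for $i\ge2$, and put $h_j=\ell_1\cdots\ell_j$.

For $0\le e\leq n-2$, evaluation at the $x_i$ makes $\A(e)$ a subbundle of $\cO_M^n$. By the residue theorem there are units $\epsilon_i$ on $M$ such that
\begin{equation}\label{dual}
\A(e)^\perp=\A(n-2-e)\quad\text{for the pairing}\quad \langle s,t\rangle=\sum_i\epsilon_is_it_i.
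\end{equation}

\begin{definition}
For $0\le e\le n-2$, let $Y_e\subset M\times\PP^{n-1}$ be the scheme of pairs $(x,[y])$ such that $y_i^2=f(x_i)$ for some $f\in\A(e)$ and all $i$. Let $Y_e^\circ$ be the open subscheme where $f$ is squarefree and no $y_i$ vanishes.
\end{definition}

The hyperplanes $f(x_i)=0$ of $\PP^e=\PP(\A(e))$ are in general position. Hence $Y_e\to M$ is smooth, and each fibre $X_e$ is a complete intersection of dimension $e$ and degree $2^{n-1-e}$. The divisors $W_i=\{y_i=0\}$ are smooth too. The group $G=\mu_2^n/\mu_2$ acts by sign changes, with $X_e/G=\PP^e$. We write $\sigma_i$ for the change of sign of $y_i$.

\begin{remark}\label{symmetry}
These objects can be defined intrinsically on the universal curve over $M$. The symmetric group $\mathfrak S_n$ therefore acts on them, and it does not matter which three points are normalized.
\end{remark}

Let $\sH^{\far}_{g,n}\subset\sH_{g,n}$ be the complement of the divisors $Z_{ij}$ where the $i$-th and $j$-th points are conjugate. Let $\widehat H_n$ be the variety of triples $(x,f,y)\in M\times\A(2g+2)\times\A^n$ with $f$ squarefree and $y_i^2=f(x_i)$.

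\begin{proposition}
We have $\sH^{\far}_{g,n}\simeq[\widehat H_n/\Gm]$, where $f$ has weight $2$ and $y$ has weight $1$. For $n\geq 2g+4$ this is the open subscheme of $Y_{2g+2}$ where $f$ is squarefree.
\end{proposition}

\begin{proof}
By \cite{AV} and \cite[Section 1]{Per}, a pointed hyperelliptic curve amounts to a smooth conic bundle, a line bundle $\mathcal L$ on it of degree $g+1$, a squarefree section $f$ of $\mathcal L^2$, sections $x_i$, and square roots $y_i$ of $x_i^*f$. On $\sH^{\far}_{g,n}$ the $x_i$ are disjoint, so the pointed conic is pulled back from $M$. Then $\mathcal L$ differs from $\cO(g+1)$ by a line bundle on the base.
\end{proof}

\begin{lemma}\label{more}
Let $n\geq 2g+4$. The pullback from the Chow ring of $Y^\circ_{2g+2}$ with $n$ points to that of $Y^\circ_{2g+2}$ with $n+1$ points has an additive left inverse.
\end{lemma}

\begin{proof}
From the universal curve over the first space, remove the Weierstrass divisor, the conjugates of the marked points, and all marked points except $p_2$. In what remains, $p_2$ is the principal divisor $X=0$, and its complement is the second space. Since $p_2^*p_{2*}=0$, the map $p_2^*$ factors through the Chow ring of this complement.
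\end{proof}

\section{Generators of the Chow ring for $n\leq 2g+7$}\label{gen}

We call a variety \emph{elementary} if it is obtained from $\operatorname{Spec}k$ by repeatedly passing to affine bundles and to nonempty open subsets. Such a variety is smooth and irreducible, and has $\CH^{>0}=0$.

Write $n=2g+3+m$, with $g\geq 2$ and $1\leq m\leq 4$. Put
\[
\Sigma_m=\bigl\{(x,f,y,[u])\in\widehat H_n\times\PP(\A(m-1)) : (u(x_i)y_i)_i\in\A(g+m)\bigr\}.
\]
By \eqref{dual}, this is the zero scheme of $g+2$ sections of $\cO(1)$.

\begin{lemma}\label{open}
The complement in $\widehat H_n$ of the image of $\Sigma_m$ is elementary or empty.
\end{lemma}

\begin{proof}
Write $y=z+s$, with $s\in\A(g+1)$ and $z$ in a complementary subbundle of $\cO_M^n$. The equations of $\widehat H_n$ become
\[
(2z_is(x_i))_i=-(z_i^2)_i\quad\text{in }\cO_M^n/\A(2g+2).
\]
They are affine linear in $s$. By \eqref{dual}, their linear part fails to be surjective exactly on the image of $\Sigma_m$. So the complement is open in an affine bundle over an open set of pairs $(x,z)$.
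\end{proof}

On $\Sigma_m$ let $a\in\A(g+m)$ be the form with $a(x_i)=u(x_i)y_i$. The form $a^2-fu^2$ has degree $n+m-3$ and vanishes at every $x_i$. It is nonzero because $f$ is squarefree. Therefore $\Sigma_1=\Sigma_2=\emptyset$, and for $m=3,4$ we have
\begin{equation}\label{norm}
a^2-fu^2=h_nv,\qquad 0\neq v\in\A(m-3).
\end{equation}

Let $\Sigma_m^\circ$ be the open subscheme where no $u(x_i)$ vanishes. There we take $u$ monic. A common root of $u$ and $a$ would be a double root of $h_nv$, hence one of the $x_i$. So $w=a\bmod u$ is a unit modulo $u$. We recover $f$ and $y$ from $(x,u,v,a)$, and $w$ determines $a$ modulo $u^2$ by Hensel's lemma. Thus $\Sigma_m^\circ$ is open in an affine bundle of rank $g+3-m$ over
\[
B_{m,n}=\{(x,u,v,w): w\text{ is a unit modulo }u,\ w^2\equiv h_nv \bmod u\},
\]
where $u$ is monic of degree $m-1$ and $v\in\A(m-3)$.

\begin{lemma}\label{base}
For $m=3,4$, the scheme $B_{m,n}$ is integral of dimension $n+2m-6$, and $\CH^{>0}(B_{m,n})=0$. It is elementary for $m=3$.
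\end{lemma}

\begin{proof}
For $m=3$, the linear polynomial $v\ell_n$ is the remainder of $w^2/h_{n-1}$ modulo $u$. So $B_{3,n}$ is open in the space of $(x_4,\dots,x_{n-1},u,w)$.

For $m=4$, write $u=X^3+u_2X^2+u_1X+u_0$ and $z=w/\ell_n$. Let $\zeta=\zeta_0+\zeta_1X+\zeta_2X^2$ be the remainder of $z^2/h_{n-1}$. The equation reads $v\equiv\zeta\ell_n$, so $B_{4,n}$ is the hypersurface
\[
\zeta_1=\zeta_2(x_n+u_2)
\]
in an open set of triples $(x,u,z)$. Where $\zeta_2\neq0$ we solve for $x_n$ and get an elementary variety.

The subscheme $\zeta_2=0$ is where $v$ is proportional to $\ell_n$. It is defined by $z^2\equiv h_{n-2}\cdot\zeta_0\ell_{n-1}$, with $x_n$ free, so it is open in $B_{4,n-2}\times\A^1$. As $\ell_{n-1}$ is not proportional to $\ell_{n-2}$, it lies over the part of $B_{4,n-2}$ just shown to be elementary. It is therefore elementary, of dimension $n+1$. Hence $B_{4,n}$ is irreducible and generically reduced, and so integral, being a hypersurface. It has an elementary principal divisor with elementary complement, and the localization sequence concludes the proof.
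\end{proof}

\begin{proposition}\label{cone}
If $2g+4\leq n\leq 2g+7$, then $\CH^{>0}(\widehat H_n)=0$.
\end{proposition}

\begin{proof}
The nonempty fibres of $\Sigma_m\to\widehat H_n$ are linear spaces, so this map is a Chow envelope of its image. By Lemma \ref{open}, it suffices to show that its pushforward is zero for $m=3,4$.

By Lemma \ref{base}, $\Sigma^\circ_m$ is integral of dimension $n+g+m-3$, which is the expected dimension of $\Sigma_m$. If it is dense in $\Sigma_m$, its closure has class $c_1(\cO(1))^{g+2}=0$ in $\widehat H_n\times\PP^{m-1}$. Since $\CH^{>0}(\Sigma_m^\circ)=0$, it remains to show that $\Sigma_m\setminus\Sigma_m^\circ$ has smaller dimension and that its cycles push forward to zero.

If $u(x_i)=0$, then $a(x_i)=0$ and $\ell_i^2$ divides $h_nv$. This is impossible for $m=3$, so that case is proved and $\Sigma_3$ is elementary.

For $m=4$ we may assume $i=n$. Dividing $u$ and $a$ by $\ell_n$ identifies the reduced locus $u(x_n)=0$ with $T=\Sigma_3\times_{\widehat H_{n-1}}\widehat H_n$. It has dimension $n+g$. By flat base change and the case $m=3$, its fundamental class pushes forward to zero. We finish by showing that $T$ is elementary.

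On $\Sigma_3$ write $a=\tilde w+u^2b$, where $\tilde w$ is the Hensel lift of $w$ and $b\in\A(g-1)$. Then $f=f_1+2\tilde wb+u^2b^2$, with $\tilde w^2-u^2f_1=h_{n-1}v$. Evaluate all these polynomials at $x_n$ and put $y_n=ub+t$. The equation $y_n^2=f$ becomes
\[
2b(\tilde w-ut)=t^2-f_1.
\]
If $\tilde w=ut$, then $t^2=f_1$ and $h_{n-1}v=0$, which is false. So $T$ is open in an affine bundle over an open subset of $B_{3,n-1}\times\A^2$, where $\A^2$ has coordinates $x_n$ and $t$.
\end{proof}

\begin{theorem}\label{generation}
If $g\geq2$ and $1\leq n\leq 2g+7$, then $\CH(\sH_{g,n})$ is generated by finitely many divisor classes.
\end{theorem}

\begin{proof}
By Theorem \ref{known} we may assume $n\geq 2g+4$ and use induction. By Proposition \ref{cone}, $\CH(\sH^{\far}_{g,n})$ is generated by the first Chern class of the torsor $\widehat H_n$. Up to sign this is the class of the Weierstrass divisor $y_1=0$. Forgetting the $j$-th point identifies $Z_{ij}$ with an open substack of $\sH_{g,n-1}$. So $\CH(Z_{ij})$ is generated by the restrictions of finitely many divisor classes of $\sH_{g,n}$. Now apply the localization sequence and the projection formula.
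\end{proof}

\section{Reduction to genus one}\label{red}

Until the end of Section \ref{int} we fix
\[
g\geq 3,\qquad n=2g+8,\qquad d=2g+2,\qquad N=g-1.
\]
Let $V=Y_4^\circ$. It has dimension $n+1$ and parametrizes $n$-pointed curves of genus one $y^2=f_0(X)$. For an extension $K/k$ put
\[
A(K)=\varinjlim_{V'}\CH_0(V'_K),
\]
where $V'$ runs over the dense open subsets of $V$ \emph{defined over $k$}. Note that $A(k)=0$. As $n$ is even, $G$ has a character $\chi$ with $\chi(\sigma_i)=-1$ for all $i$.

\begin{lemma}\label{sign}
We have $\CH_0((V/\sigma_i)_K)=0$. Consequently $G$ acts on $A(K)$ through $\chi$.
\end{lemma}

\begin{proof}
Take $i=n$. Passing to the quotient forgets $y_n$, so $V/\sigma_n$ is open in the product of a variety with the affine line of coordinate $x_n$. The second claim follows because $1+\sigma_i$ factors through the quotient.
\end{proof}

Multiplying $f$ by the square of a form of degree $r$ gives finite $G$-equivariant maps
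\[
\mu_r:\PP^r\times Y_{e-2r}\longrightarrow Y_e,\qquad (s,y)\longmapsto (s(x_i)y_i)_i.
\]
Since $d-2N=4$, we have in particular $\mu_N:\PP^N\times V\to Y_d$. Define
\[
\Phi=\pr_{V*}\,\mu_N^*:\CH_N((Y_d)_K)\longrightarrow A(K).
\]

\begin{proposition}\label{descends}
The map $\Phi$ induces a homomorphism $\CH_N((Y^\circ_d)_K)\to A(K)/4$.
\end{proposition}

\begin{proof}
Consider a point of $Y_d\setminus Y_d^\circ$ lying on no $W_i$. Over its residue field $f=s^2f'$ with $\deg s=r\geq1$, and $y_i/s(x_i)$ is a square root of $f'(x_i)$. So the point lifts along $\mu_r$ with the same residue field. It is therefore enough to treat cycles on $W_i$ and classes $\mu_{r*}\beta$.

The preimage of $W_i$ in $\PP^N\times V$ is the smooth divisor $\{s(x_i)=0\}\times V$. Its map to $W_i$ is invariant under the action of $\sigma_i$ on $V$. So $\Phi$ sends a cycle on $W_i$ to a class pulled back from $V/\sigma_i$, which is zero by Lemma \ref{sign}.

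Now let $\beta\in\CH_N((\PP^r\times Y_{d-2r})_K)$. The map $\mu_N^*\mu_{r*}$ is given by a relative correspondence
\[
\gamma\quad\text{on}\quad(\PP^r\times Y_{d-2r})\times_M(\PP^N\times V),
\]
namely the refined pullback of the diagonal of $Y_d\times_MY_d$. It is defined over $k$ and supported on the fibre product over $Y_d$. At a point of this fibre product we have $s_1^2f'=s^2f_0$ with $f_0$ squarefree, so $s=s_1s_2$. If $r>N$ there is no such point. Otherwise the fibre product lies in the union of the images of the closed immersions
\[
j_\sigma:\PP^r\times\PP^{N-r}\times V\ni(s_1,s_2,v)\longmapsto\bigl(s_1,\ \sigma\mu_{N-r}(s_2,v),\ s_1s_2,\ v\bigr),\qquad\sigma\in G.
\]
Write $\gamma=\sum_\sigma j_{\sigma*}\gamma_\sigma$, where $\gamma_\sigma$ has codimension $r$. After shrinking $V$, each $\gamma_\sigma$ is a polynomial with integer coefficients in the hyperplane classes $H_1$ of $\PP^r$ and $H_2$ of $\PP^{N-r}$. Let $c_\sigma$ be the coefficient of $H_1^r$.

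A monomial divisible by $H_2$ contributes zero to $\Phi(\mu_{r*}\beta)$: represent $H_2$ by $s_2(x_1)=0$ and argue as for $W_1$. By equivariance, the monomial $H_1^r$ in $\gamma_\sigma$ contributes $\sigma^*\beta_0$, where $\beta_0\in A(K)$ does not depend on $\sigma$. Hence
\[
\Phi(\mu_{r*}\beta)=\Bigl(\sum_\sigma\chi(\sigma)c_\sigma\Bigr)\beta_0
=\Bigl(\sum_\sigma c_\sigma-2\sum_{\chi(\sigma)=-1}c_\sigma\Bigr)\beta_0 .
\]
We show that the first sum on the right is divisible by $4$ and that the second is even.

Work over a geometric point $v$ of $V$, and let $H$ denote the hyperplane class of $\PP^{n-1}$. Then $\sum c_\sigma$ is the intersection number in $X_d$ of the linear space $\mu_N(\PP^N\times v)$ with $\mu_{r*}(H^{N-r})$. The latter class is $G$-invariant and $X_d/G=\PP^d$, so with rational coefficients it equals $\lambda H^N$ for some $\lambda$. Then $\sum c_\sigma=\lambda$. Intersecting with $H^{d-N}$ and using $\mu_r^*H=H_1+H$ gives
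\[
\lambda=\binom{d-N}{r}\frac{\deg X_{d-2r}}{\deg X_d}=4^r\binom{d-N}{r}.
\]

Next, push the refined class $\gamma$ forward to $Y_{d-2r}\times_MV$. The maps $j_\sigma$ project onto distinct subvarieties of the same dimension as $\gamma$, and $c_\sigma$ is the multiplicity of the one indexed by $\sigma$. So the $c_\sigma$ do not depend on any choice, and they are $\mathfrak S_n$-invariant by Remark \ref{symmetry}. Consider the $2$-group generated by $(12),(34),\dots,(n-1\ n)$. An element of $G$ fixed by it changes the signs on a union of these pairs, so it has $\chi=1$. All orbits on $\{\chi=-1\}$ therefore have even size, and the second sum is even.
\end{proof}

\section{A cycle on $\sH_{g,2g+8}$}\label{cyc}

We write $x'=(x_1,\dots,x_{n-1},\xi)$ for a point of a second copy of $M$, and put $h_\xi=h_{n-1}\cdot(X-\xi)$.

\begin{definition}
Let $S$ be the variety of tuples $(x',u,w,c)$, where $u$ is a monic separable quartic, $w$ is a unit modulo $u$, $c\in\Gm$, and
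\[
w^2\equiv c\,h_\xi \pmod u.
\]
We identify $(w,c)$ with $(\lambda w,\lambda^2c)$ for $\lambda\in\Gm$.
\end{definition}

The variety $S$ is defined over $\Q$ and is \'etale over the space of pairs $(x',u)$, so it is smooth of dimension $n+1$. Let $D\to M$ be the family of hyperelliptic curves $w^2=h_\xi(X)$, of genus $g+3$. Four general points on a fibre of $D$ give a point of $S$ by interpolation, and every geometric point arises in this way. So $S$ is geometrically irreducible.

We now construct the cycle. Choose a representative $(w,c)$ over $K=k(S)$. Let $\tilde w$ be the lift of $w$ of degree at most $7$ with $\tilde w^2\equiv ch_\xi$ modulo $u^2$. Let
\[
\Theta=\bigl(\A^1_K\setminus\{x_2,\dots,x_{n-1}\}\bigr)\times\PP^{g-2},
\]
with coordinates $x_n$ and $[\lambda:b]$, where $b\in\A(g-3)$. Set
\[
a=\lambda\ell_n\tilde w+u^2b,\qquad f=\frac{a^2-\lambda^2c\,h_\xi\ell_n^2}{u^2},\qquad
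y_i=\frac{a(x_i)}{u(x_i)}\ \ (i<n),\qquad y_n=u(x_n)b(x_n).
\]
Here $a\in\A(g+5)$, $0\neq f\in\A(d)$ and $y_i^2=f(x_i)$. This defines a proper map $\Theta\to(Y_d)_K$. We let
\[
\theta\in\CH_N((Y_d)_K)=\CH^{3g+8}((Y_d)_K)
\]
be the pushforward of $[\Theta]$. On a general curve of this family, $p_1+\dots+p_{n-1}+2p_n$ plus one more point is equivalent to a multiple of the hyperelliptic class.

To compute $\Phi(\theta)$, let $(C,p_1,\dots,p_n)$ be the generic curve $y^2=f_0$ over $L=k(V)$. The pullback of $\cO(g+5)$ to $C$ has degree $n+2$. Its sections have the form $a-Uy$, with $a\in\A(g+5)$ and $U\in\A(g+3)$. Up to a scalar, exactly one section $\varphi=a-Uy$ has a divisor of the form
\[
p_1+\dots+p_{n-1}+2p_n+p'.
\]
If $\xi$ is the image of $p'$ in $\PP^1$, then for some $c\neq 0$
\begin{equation}\label{pell}
a^2-f_0U^2=c\,h_\xi\ell_n^2.
\end{equation}

\begin{lemma}
The point $\xi$ is distinct from the $x_i$ and from the roots of $f_0$. The form $U$ is separable and coprime to $a$.
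\end{lemma}

\begin{proof}
The first claim holds because $p'+2p_n$ stays constant in the group law as $p_n$ varies. For the second, fix $C$. The pairs $(p_n,[\varphi])$ with $\varphi$ vanishing doubly at $p_n$ form an irreducible variety of dimension $n$. A pair determines $(p_1,\dots,p_n)$ up to finitely many choices, so our pair is generic. For general $p_n$ the form $U$ can be chosen freely, and $a$ is then prescribed only modulo $\ell_n^2$.
\end{proof}

It follows from \eqref{pell} that $U$ does not vanish at $\xi$ or at any $x_i$. Each monic quartic divisor $u$ of $U$ therefore gives a point $(x',u,a/\ell_n,c)$ of $S$. Let $\Psi\subset S_L$ be the reduced finite scheme of these points. We view it as a correspondence from $S$ to $V$. Its components dominating $S$ define a class in $A(k(S))$, again denoted by $\Psi$.

\begin{proposition}\label{restriction}
We have $\Phi(\theta)=\Psi$.
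\end{proposition}

\begin{proof}
Take a point of $\Theta\times_{(Y_d)_K}(\PP^N\times V)_K$ lying over the generic point of $V$. There $f=s^2f_0$ is not a square, so we may take $\lambda=1$. Put $U=us$. Then \eqref{pell} holds, and the section $a-Uy$ vanishes at $p_1,\dots,p_n$.

We claim that $U(x_n)\neq0$. Otherwise $\ell_n$ divides $U$ and $a$, and $(a-Uy)/\ell_n$ vanishes at $p_1,\dots,p_{n-1}$. Up to a scalar this section is defined over the subfield $L_0\subset L$ of functions of $(C,p_1,\dots,p_{n-1})$, which has transcendence degree $n$. There are two cases.
\begin{itemize}
\item If $u(x_n)\neq0$, then $u$ divides $U/\ell_n$ and $w\equiv a/\ell_n$. The generic point of $S$ would be algebraic over $L_0$, which is impossible.
\item If $u(x_n)=0$, then $a/\ell_n\equiv\tilde w$ modulo $\ell_n$. By \eqref{pell}, $x_n$ is a root of $U/\ell_n$. This is impossible, as $x_n$ is transcendental over $L_0$.
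\end{itemize}

So $a+Uy$ is a unit at $p_n$. By \eqref{pell}, $a-Uy$ vanishes doubly there, and it is a multiple of $\varphi$. Our point is then determined by the divisor $u$ of $U$ and lies over $\Psi$. The same argument applies to Artinian thickenings of the point. Since $U$ is separable, the fibre product is unramified over $V$ there, so the intersection is transverse.

Conversely, at a point of $\Psi$ over the generic point of $S$, equation \eqref{pell} and Hensel's lemma give $a\equiv\ell_n\tilde w$ modulo $u^2$. So this point comes from the fibre product.
\end{proof}

The basic invariants of a binary quartic $u=\sum u_jX^j$ are
\[
I=12u_0u_4-3u_1u_3+u_2^2,\qquad J=72u_0u_2u_4+9u_1u_2u_3-27u_0u_3^2-27u_4u_1^2-2u_2^3.
\]
Since $g\geq3$, there is a monomial $P=I^iJ^j$ of degree $g-1$ with $j\in\{0,1\}$. On $V$ normalize $y_1=1$, so that $f_0$ is monic. On $S$ put $\rho=\operatorname{Res}(u,w)/c^2$, which is a square root of $u(x_2)\cdots u(x_{n-1})u(\xi)$. Define top forms
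\[
\omega_V=\frac{P(f_0)\,dx\wedge df_0}{y_2\cdots y_n},\qquad
\omega_S=\frac{P(u)\,dx'\wedge du}{\rho}.
\]
Here $dx=dx_4\wedge\dots\wedge dx_n$ and $du=du_0\wedge\dots\wedge du_3$, and similarly for $dx'$ and $df_0$. A correspondence $\Gamma$ from $S$ to $V$ acts on rational top forms by pullback followed by trace. We write $\Gamma_*$ for this action. Components not dominating both factors act as zero.

\begin{proposition}\label{trace}
We have $\Psi_*\omega_S=\pm\omega_V/8$.
\end{proposition}

\begin{proof}
On the fourth fibre power of $D$, with coordinates $(b_j,w_j)$, the form $\omega_S$ pulls back to
\[
\pm\,dx'\wedge P(u)\prod_{i<j}(b_i-b_j)\,\frac{db_1}{w_1}\wedge\dots\wedge\frac{db_4}{w_4}.
\]
The polynomial $P(u)\prod(b_i-b_j)$ is alternating and has degree at most $g+2$ in each variable. The differentials $X^idX/w$ with $0\le i\leq g+2$ are regular on the fibres of $D$. So the displayed form is the pullback of $dx'\wedge\alpha$ under the Abel--Jacobi map based at $\infty$, where $\alpha$ is an invariant relative $4$-form on the Jacobian of $D$.

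Work over $\overline L$ and scale $\varphi$ so that $c=1$. Consider the points $(z,a(z)/\ell_n(z))$ of $D$. Call them $R_1,\dots,R_{g+3}$ when $z$ is a root of $U$, and $Q_1,\dots,Q_4$ when $z$ is a root of $f_0$. By \eqref{pell}, the function $a-\ell_nw$ on $D$ has divisor
\[
\sum Q_j+2\sum R_j-(n+2)\infty.
\]
So $\sum Q_j=-2\sum R_j$ in the Jacobian.

The points of $\Psi$ correspond to the four-element subsets of $\{R_j\}$. The pullback of an invariant $4$-form to a power of a curve is the sum of its pullbacks to all products of four factors. Hence $\Psi_*\omega_S$ is the pullback of $dx'\wedge\alpha$ along $\sum R_j$. It follows that $16\,\Psi_*\omega_S$ is its pullback along $\sum Q_j$, which equals
\[
\pm\frac{P(f_0)\,dx'\wedge df_0}{y_2\cdots y_{n-1}\,y(p')}.
\]
With $C$ and $p_1,\dots,p_{n-1}$ fixed, the group law gives $d\xi/y(p')=-2\,dx_n/y_n$. So the last form is $\pm2\omega_V$.
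\end{proof}

\section{Integrality at the prime $2$}\label{int}

We show that $\Omega=\omega_S/8$ is integral at $2$. Let $F$ be a finite extension of $\Q_2$, with ring of integers $\cO$, uniformizer $\pi$ and residue field of order $q\geq 8$. We normalize $|\pi|=q^{-1}$ and give $\cO$ volume $1$. The point of the next statement is that the bound does not depend on the ramification of $F$.

\begin{proposition}\label{volume}
There is a constant $C(g,q)$ such that $\int_{S(F)}|\Omega|\leq C(g,q)$.
\end{proposition}

Fix $\eta\in(0,1)$, to be chosen later in terms of $g$ and $q$. We write $\ll$ for inequalities up to a constant depending only on $g$, $q$ and $\eta$. We use the chordal distance and measure
\[
\delta(x,y)=\frac{|x-y|}{\max(1,|x|)\max(1,|y|)},\qquad dm(x)=\frac{dx}{\max(1,|x|)^2}.
\]
For a monic separable quartic $u\in\cO[X]$ with roots $b_j\in\overline F$, put
\[
\langle u\rangle(x)=\frac{|u(x)|}{\max(1,|x|)^4}=\prod_j\delta(x,b_j),\qquad \Delta=|\disc u|.
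\]
We call $u$ \emph{reduced} if every $x\in\PP^1(F)$ has at most two roots within distance $q^{-1}$.

\begin{lemma}\label{reduced}
Every $\PGL_2(F)$-orbit of separable quartics in $\PP^4(F)$ contains a reduced one. If $u$ is reduced, then
\[
\int\langle u\rangle^{-1/2}dm\ll\Delta^{-\eta},\qquad
\mathcal N(u):=\int\prod_{i=1}^3\langle u\rangle(x_i)^{-\frac13-\frac{\eta}{12}}\prod_{i<j}\delta(x_i,x_j)^{-\frac13}\,dm^3\ll\Delta^{-2\eta}.
\]
\end{lemma}

\begin{proof}
Take an integral form in the orbit with $|\disc|$ maximal. Suppose three roots lie within $q^{-1}$ of a rational point, which we move to $0$ by $\mathrm{GL}_2(\cO)$. Then $u(\pi X)/\pi^3$ is integral with discriminant $\pi^{-6}\disc u$, a contradiction. Using $\mathrm{GL}_2(\cO)$ again, we make the leading coefficient a unit.

Let $u$ be reduced, and let $\delta_1\leq\delta_2$ be the two smallest numbers $\delta(x,b_j)$. The ultrametric inequality gives $\delta_2\geq\Delta$, so
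\[
\langle u\rangle(x)\geq q^{-2}\delta_1\delta_2\geq q^{-2}\Delta^\eta\delta_1^{2-\eta}.
\]
If $a_j\in\PP^1(F)$ is nearest to $b_j$, then $\delta(x,b_j)\geq\delta(x,a_j)$. Put $p=1/2+\eta/4$. Since $p(2-\eta)<1$, we get $\int\langle u\rangle^{-p}dm\ll\Delta^{-\eta}$. This implies the first bound.

Put $\psi=\langle u\rangle^{-1/3-\eta/12}$ and $s=(6+3\eta)/(4+\eta)$. Then $\psi^s=\langle u\rangle^{-p}$ and $3/2<s<2$. The integrand of $\mathcal N(u)$ is $\prod_{i<j}\kappa(x_i,x_j)$, where $\kappa(x,y)^2=\psi(x)\psi(y)\delta(x,y)^{-2/3}$. By Cauchy--Schwarz, $\mathcal N(u)\leq\|\kappa\|_2^3$. Define $r$ by $1/r=2-2/s$. Then $1<r<3/2$, so $\delta(x,\cdot)^{-2/3}$ is bounded in $L^r$ uniformly in $x$. Young's inequality for integral kernels gives $\|\kappa\|_2\ll\|\psi\|_s\ll\Delta^{-\eta/s}$.
\end{proof}

Let $E=F[X]/u$, with maximal order $\cO_E$. Let $dz$ be the measure on $E$ given by the basis $1,X,X^2,X^3$. We give $T=E^*/F^*$ the Haar measure which equals $dz_0\,dz_1\,dz_2/|\mathrm{Nm}\,z|$ on monic cubics. Define
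\[
\mathcal W(u)=\frac1{|8|}\int_{F^n}\#\Bigl\{t\in T: t^2=\prod_{i=1}^n(X-x_i)\Bigr\}\prod_{i=1}^n\frac{dx_i}{|u(x_i)|^{1/2}}.
\]

\begin{lemma}\label{fibre}
If $u$ is reduced, then $\mathcal W(u)\ll\Delta^{-n\eta}\operatorname{vol}(\cO_E)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the pushforward of $|u(x)|^{-1/2}dx$ under the map $x\mapsto X-x$ to $T$. The convolution $\nu^{*3}$ has a density $\phi$, supported on split cubics, with
\[
\phi\Bigl(\prod_{i=1}^3(X-x_i)\Bigr)=6\prod_i|u(x_i)|^{1/2}\prod_{i<j}|x_i-x_j|^{-1}.
\]
So $\nu^{*n}$ has a density $\phi_n$ as well. Squaring on the three-dimensional group $T$ has Jacobian $8$. Therefore the factor $|8|$ cancels, and
\[
\mathcal W(u)=\int_T\phi_n(t^2)\,dt.
\]

Let $T^0$ be the image of $\cO_E^*$. Its volume is at most $2\operatorname{vol}(\cO_E)$. The group $T/T^0$ is the quotient of a lattice by a cyclic subgroup, so squaring on it is at most two-to-one. For a nonnegative function $\psi$ on $T$, let $\|\psi\|$ be the sum of its essential suprema over the cosets of $T^0$. Then
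\[
\mathcal W(u)\leq4\operatorname{vol}(\cO_E)\,\|\phi_n\|\leq4\operatorname{vol}(\cO_E)\,\|\phi^{*4}\|\,\nu(T)^{n-12}.
\]

A split cubic with $\prod_i\langle u\rangle(x_i)=q^{-j}$ has a multiple in $\cO_E$ whose norm has absolute value $q^{-j}$. Such elements meet at most $(j+1)^4$ cosets of $T^0$. Let $\phi_{j,\tau}$ be the restriction of $\phi$ to these cubics in the coset $\tau$. The formula for $\phi$ gives
\[
\int_T\phi_{j,\tau}^{4/3}=\int\phi_{j,\tau}^{1/3}\,d\nu^{*3}\leq 6^{1/3}q^{-j\eta/12}\mathcal N(u).
\]
Hence $\sum_{j,\tau}\|\phi_{j,\tau}\|_{4/3}\ll\mathcal N(u)^{3/4}$. A convolution of four functions $\phi_{j,\tau}$ is supported on one coset. By Young's inequality it is bounded by the product of their $L^{4/3}$ norms. So $\|\phi^{*4}\|\ll\mathcal N(u)^3$. Finally $\nu(T)=\int\langle u\rangle^{-1/2}dm$, and Lemma \ref{reduced} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{volume}]
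Drop the normalization of the first three points in the definition of $S$, and view $w$ as a section of $\cO(n/2)$ on $\{u=0\}$. The resulting space is $\PGL_2\times S$. Call the $n$ points $x_1,\dots,x_n$ and consider the measure
\[
\frac{|P(u)|}{|8|}\,du\prod_{i=1}^n\frac{dx_i}{|u(x_i)|^{1/2}}.
\]
It is $\PGL_2(F)$-invariant, because $P$ is an invariant and $\deg P+5=n/2$. Evaluating at $(x_1,x_2,x_3)=(\infty,0,1)$ shows that it is the product of $|\Omega|$ with the Haar measure $dx_1dx_2dx_3/\prod_{i<j\leq3}|x_i-x_j|$. The principal congruence subgroup has volume $q^{-3}$ and preserves reduced quartics, on which $|P|\leq1$. So Lemmas \ref{reduced} and \ref{fibre} give
\begin{equation}\label{last}
\int_{S(F)}|\Omega|\leq q^3\int_{u\text{ reduced}}\mathcal W(u)\,du\ll\int_{u\in\cO^4}\int_{z\in\cO_E}|\disc u|^{-n\eta}\,dz\,du.
\end{equation}

Let $\mathrm{Hilb}$ be the Hilbert scheme of four points in $\A^2_\Z$. It is smooth over $\Z$, with geometrically irreducible fibres \cite{Fog}. The subschemes $\{u(X)=0,\ Y=z(X)\}$ form a chart $\A^8$. The characteristic polynomial of $X$ extends $u$ to all of $\mathrm{Hilb}$.

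The form $du\wedge dz$ is regular on $\mathrm{Hilb}$. Indeed, on reduced subschemes it equals $\pm\bigwedge_j dX_j\wedge dY_j$. The nonreduced subschemes form an irreducible divisor in the generic fibre. The chart meets this divisor and every closed fibre.

If $z\in\cO_E$, the closure of the corresponding subscheme is finite and flat over $\cO$, so it is a point of $\mathrm{Hilb}(\cO)$. The right side of \eqref{last} is thus at most the integral of $|\disc u|^{-n\eta}$ over $\mathrm{Hilb}(\cO)$ for the canonical measure.

This set is a union of polydiscs, one for each $\mathbb F_q$-point. On each of them $\disc u$ is given by a power series over the Witt ring $W(\mathbb F_q)$, independent of $F$ and nonzero modulo $2$. After a change of variables over $W(\mathbb F_q)$, it is a unit times a monic polynomial in one variable. The degrees of these finitely many polynomials are bounded by some $e=e(q)$. Choose $\eta$ with $ne\eta<1$. Factor the polynomial over $\overline F$, replace each root by a nearest point of $F$, and apply H\"older's inequality. The integral in that variable is $\ll1$, which proves the proposition.
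\end{proof}

\begin{proposition}\label{integral}
The form $\Omega$ extends to every smooth compactification of $S$. Moreover, let $\mathcal V$ be a smooth $\Z_2$-scheme of relative dimension $n+1$ whose generic fibre is birational to $V$, and let $\Gamma$ be a correspondence from $S$ to $V$ over $\overline\Q_2$. Then $\Gamma_*\Omega$ has no pole along the special fibre of $\mathcal V$.
\end{proposition}

\begin{proof}
A pole along a boundary divisor would make the volume infinite over any $F$ where that divisor has a general rational point. This proves the first claim.

For the second we may assume that $\Gamma$ is irreducible, is defined over $F$, and dominates both factors. Let $\mathcal X$ be the normalization of $\mathcal V_{\cO}$ in the function field of $\Gamma$. By the reduced fibre theorem \cite{BLR}, after a finite extension of $F$ this normalization has reduced special fibre. It is then smooth over $\cO$ at the generic points of that fibre.

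Suppose the pullback of $\Omega$ has a pole of order $a\geq1$ along a component of the special fibre. Shrink $\mathcal X$ around the generic point of this component. We may assume that $\mathcal X$ is smooth, that $\pi^a\Omega$ generates its relative canonical sheaf, and that $\mathcal X_F\to S_F$ is an \'etale morphism, with fibres of size at most $b$. After an unramified extension, $q\geq 8$ and the special fibre has a rational point. Over a totally ramified extension of degree $e$, the residue polydisc of this point has volume $q^{ae-n-1}$ for $|\Omega|$. Proposition \ref{volume} gives $q^{ae-n-1}\leq b\,C(g,q)$ for all $e$, which is absurd.

So the pullback of $\Omega$ is regular at the generic points of the special fibre of $\mathcal X$. The trace along a finite flat map of smooth $\cO$-schemes preserves regular top forms, and the claim follows.
\end{proof}

\section{The Chow ring for $n\geq 2g+8$}\label{fin}

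\begin{proposition}\label{indivisible}
Let $g\geq3$ and $n=2g+8$. If $m\in\Z$ and $m\Psi\in4A(k(S))$, then $m$ is even.
\end{proposition}

\begin{proof}
The relation involves only a finitely generated subfield of $k$, so we may assume $k=\overline\Q_2$. On a product of smooth compactifications of $S$ and $V$, it says that $m\Psi$ is rationally equivalent to some $4\Gamma$, up to cycles which do not dominate both factors. The action of correspondences on holomorphic forms respects rational equivalence, and $\Omega$ is holomorphic. By Proposition \ref{trace},
\begin{equation}\label{relation}
\pm m\,\frac{\omega_V}{64}=m\,\Psi_*\Omega=4\,\Gamma_*\Omega.
\end{equation}

We test this on a model of $V$ with good reduction. Put
\[
\mathsf a=X^2+\alpha_1X+\alpha_0,\qquad \mathsf b=X(X-1)(\beta_1X+\beta_0),\qquad f_0=\mathsf a^2+4\mathsf b.
\]
Let $\mathcal V$ be the affine $\Z_2$-scheme with coordinates $\alpha_j$, $\beta_j$ and $x_i,z_i$ for $4\leq i\leq n$, defined by
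\[
z_i^2+\mathsf a(x_i)z_i=\mathsf b(x_i),\qquad y_i:=\mathsf a(x_i)+2z_i\ \text{ invertible}.
\]
It is \'etale over the affine space of $(\alpha,\beta,x)$, and its special fibre is nonempty. With $y_1=1$, $y_2=\mathsf a(0)$ and $y_3=\mathsf a(1)$, its generic fibre is birational to $V$.

The Jacobian of $(\alpha,\beta)\mapsto f_0$ is $\pm2^2\cdot4^2\cdot\operatorname{Res}(\mathsf a,X(X-1))=\pm64\,y_2y_3$. Hence
\[
\frac{\omega_V}{64}=\pm P(\mathsf a^2+4\mathsf b)\,\frac{dx\wedge d\alpha\wedge d\beta}{y_4\cdots y_n}.
\]
By \eqref{relation} and Proposition \ref{integral}, the polynomial $mP(\mathsf a^2+4\mathsf b)\in\Z[\alpha,\beta]$ is divisible by $4$. For $\mathsf a=X^2+X$ and $\mathsf b=0$ we have $I=1$ and $J=-2$, so $P$ equals $1$ or $-2$. Therefore $m$ is even.
\end{proof}

The next lemma serves only to show that our classes are torsion.

\begin{lemma}\label{torsion}
Over any field of characteristic zero, $\CH^i(\sH_{g,2g+8})_\Q=0$ for $i>g+4$.
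\end{lemma}

\begin{proof}
Stratify by the set of conjugate pairs. A stratum of codimension $j$ is open in $\sH^{\far}_{g,2g+8-j}$, and $j\leq g+4$. So it suffices to show that $\CH^{>0}(\sH^{\far}_{g,n})_\Q=0$ for $3\leq n\leq2g+8$.

The coarse space of this stack is a $G$-cover of an open subset of $M\times\PP^d$. That subset has no rational classes of positive codimension, because the discriminant has been removed. The nontrivial characters of $G$ correspond to nonempty even subsets $\Lambda\subset\{1,\dots,n\}$. By localization, it is enough to show that each such isotypic part vanishes on the fibre over every point of $M$.

This part comes from the double cover $z^2=\prod_{i\in\Lambda}f(x_i)$. That cover is a quotient of an open subset of $D_\Lambda^d$, where $D_\Lambda$ is the curve $w^2=\prod_{i\in\Lambda}\ell_i$. So our group is a quotient of the part of $\CH(D_\Lambda^d)_\Q$ which is symmetric and anti-invariant under each hyperelliptic involution. That part is the Chow group of the motive $\operatorname{Sym}^dh^1(D_\Lambda)\simeq h^d(\operatorname{Jac}D_\Lambda)$, and this isomorphism is compatible with products \cite{Ku2}.

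The genus of $D_\Lambda$ is at most $g+3<d$. By the hard Lefschetz theorem for Chow motives of abelian varieties \cite{Ku1}, multiplication by the theta class maps the Chow group of $h^{d-2}$ onto that of $h^d$. On $D_\Lambda^2$ the theta class corresponds to a multiple of the difference between the diagonal and the graph of the involution. So every class is supported where $f$ has a multiple root, and it restricts to zero.
\end{proof}

\begin{theorem}\label{infinite}
Let $g\geq3$, let $k$ be a field of characteristic zero, and let $K=\varinjlim_rk(S^r)$. Then $\CH^{3g+8}((\sH_{g,n})_K)/2$ is infinite for all $n\geq2g+8$. For $n=2g+8$, the group $\CH^{3g+8}((\sH_{g,n})_K)$ is torsion and has infinitely many elements of order $2$.
\end{theorem}

\begin{proof}
First let $n=2g+8$. The factors of $S^r$ give copies $\theta_1,\theta_2,\dots$ of $\theta$ over $K$. Suppose that a finite sum $\sum m_j\theta_j$ is divisible by $4$ in $\CH_N((Y_d^\circ)_K)$. We claim that every $m_j$ is even. For this we may replace $k$ by its algebraic closure.

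By Propositions \ref{descends} and \ref{restriction}, $\sum m_j\Psi_j$ is divisible by $4$ on a product of dense open subsets of $S^r$ and $V$, for some $r$. Specialize all factors of $S^r$ except the $j$-th to general $k$-points. The other $\Psi_i$ become zero-cycles defined over $k$, which disappear when we shrink $V$. We obtain $m_j\Psi\in4A(k(S))$, so $m_j$ is even by Proposition \ref{indivisible}.

The $\theta_j$ are therefore distinct in $\CH^{3g+8}((Y_d^\circ)_K)/4$. By Lemma \ref{more}, they remain distinct when more points are added. Since $Y_d^\circ$ is open in $\sH_{g,n}$, the group $\CH^{3g+8}((\sH_{g,n})_K)$ is infinite modulo $4$, and hence modulo $2$.

For $n=2g+8$ this group is torsion by Lemma \ref{torsion}. If it had finitely many elements of order $2$, its $2$-primary part would be the sum of a finite group and a divisible group. It would then be finite modulo $2$.
\end{proof}

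\begin{remark}\label{kunneth}
Since $A(k)=0$, the map $\Phi$ kills every class defined over $k$. So the restriction of $\theta$ to $(Y_d^\circ)_{k(S)}$ does not come from $k$. The left inverse in Lemma \ref{more} commutes with field extension, so the same holds with more points. Thus, for $g\geq 3$ and $n\geq2g+8$, the map $\CH(\sH_{g,n})\otimes\CH(S)\to\CH(\sH_{g,n}\times S)$ is not surjective over any field of characteristic zero.
\end{remark}

\begin{thebibliography}{BLR95}

\bibitem[AV04]{AV} A. Arsie and A. Vistoli, \emph{Stacks of cyclic covers of projective spaces}, Compos. Math. 140 (2004).

\bibitem[Bis26]{Bis} E. Bishop, \emph{The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$}, arXiv:2611.06014.

\bibitem[BLR95]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. 119 (1995).

\bibitem[CL22]{CL} S. Canning and H. Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.

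\bibitem[DL21]{DL} A. Di Lorenzo, \emph{The Chow ring of the stack of hyperelliptic curves of odd genus}, Int. Math. Res. Not. (2021).

\bibitem[EF09]{EF} D. Edidin and D. Fulghesu, \emph{The integral Chow ring of the stack of hyperelliptic curves of even genus}, Math. Res. Lett. 16 (2009).

\bibitem[EG98]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem[Fog68]{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem[FV11]{FV} D. Fulghesu and F. Viviani, \emph{The Chow ring of the stack of cyclic covers of the projective line}, Ann. Inst. Fourier 61 (2011).

\bibitem[JN19]{JN} M. Jonsson and J. Nicaise, \emph{Convergence of $p$-adic pluricanonical measures to Lebesgue measures on skeleta in Berkovich spaces}, arXiv:1905.02646.

\bibitem[Kol95]{Kol} J. Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995).

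\bibitem[K\"un93]{Ku1} K. K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. 113 (1993).

\bibitem[K\"un94]{Ku2} K. K\"unnemann, \emph{On the Chow motive of an abelian scheme}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem[Lan24]{Lan} A. Landi, \emph{The integral Chow ring of the stack of pointed hyperelliptic curves}, arXiv:2404.15873.

\bibitem[Mum69]{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[Per20]{Per} M. Pernice, \emph{The integral Chow ring of the stack of $1$-pointed hyperelliptic curves}, arXiv preprint, May 2020.

\bibitem[Tem14]{Tem} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, arXiv:1410.3079.

\bibitem[Ter88]{Ter} T. Terasoma, \emph{Complete intersections of hypersurfaces: the Fermat case and the quadric case}, Japan. J. Math. 14 (1988).

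\bibitem[Tot16]{Tot} B. Totaro, \emph{Hypersurfaces that are not stably rational}, J. Amer. Math. Soc. 29 (2016).

\bibitem[Vis98]{Vis} A. Vistoli, \emph{The Chow ring of $\mathcal M_2$}, Invent. Math. 131 (1998).

\bibitem[Yas14]{Yas} T. Yasuda, \emph{The wild McKay correspondence and $p$-adic measures}, arXiv:1412.5260.

\end{thebibliography}

\end{document}
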